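# A short proof of the Albin–Melrose index formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin and Melrose gave explicit cocycles for the Chern character of a fully elliptic family of scattering, zero or transmission operators, and deduced formulae for the Chern character of its index bundle. We prove the three cases together from four short lemmas. Besides basic properties of the calculi, we use only Bott periodicity and the Atiyah–Singer families theorem for closed fibres. Two points in the printed statement need correction: the order of factors in the eta form, and one entry of a differential.

## 1. Previous work and what is new

Atiyah–Bott [AB] and Boutet de Monvel [BdM] attached a K-theory class to an elliptic boundary problem. Fedosov [F] expressed the index through the symbols, using a regularized trace; see [BS] for an equivariant extension. Albin and Melrose treated families in three calculi [AM, Propositions 3.2–3.3, Theorems 3.7–3.8]. I know of no other proof of their full result. There are C\*-algebraic treatments of the K-theory, without the explicit forms, for the transmission calculus [MNS, MSS] and for the zero calculus on a single manifold [D].

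As in [AM], we show that the cocycle is closed and then deform the family to one that is trivial near the boundary. The new proof removes most of the machinery from this plan.

1. **Deformation.** [AM] imports three separate classification theorems [BdM, MR2, AM1]. The one for the zero calculus rests on the contractibility of a group of cusp operators [MR1]. We use none of them. Lemma 4 constructs the deformation in all three cases, by observing that the zero and transmission boundary algebras contain the *same* Toeplitz ideal. The use of this ideal in the transmission case is due to [MNS].
2. **The eta form.** The term-by-term computation of $d\eta$ is replaced by one application of the Bianchi identity (Lemma 2). The device is the Higgs field of the caloron correspondence [MV].
3. **The complexes.** The auxiliary complexes and five-lemma comparisons are replaced by an explicit primitive (Lemma 3).
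4. **The trace.** The calculus of residue traces is not needed. We prove the known trace-defect formula [F, MN] directly (Lemma 1).

Section 2 contains the definitions and the statement. The whole proof is in Sections 3–6.

## 2. The statement

### Geometry

Let $M\to B$ be a fibration over a closed manifold whose fibres are compact $n$-manifolds with boundary, and put $Y=\partial M$. Let $W$ be the vertical cotangent bundle of the calculus. Write $\overline W$ for its radial compactification, $\mathbb SW$ for its sphere bundle, and $W^\circ=W|_{M\setminus Y}$.

A metric and a boundary defining function $x$ give a splitting $W_Y=T^*(Y/B)\oplus L$, with covectors $(\xi',\xi)$ and $\xi>0$ inward. Put $S=S^*(Y/B)$. In the zero and transmission cases we take $n\ge2$, so that $S$ is nonempty.

The bundle $\mathbb SW_Y$ consists of the *meridians* $\{s\}\times\mathbb R_\xi$, for $s\in S$, and two *poles* $Y_\pm$. The poles are also the ends of $\overline L$. Fix a smooth function $\chi(\xi)$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

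We suppress pull-backs, and in fibre integrals we put the fibre differentials first. Let $\nu$ denote integration along the meridians or along $\overline L$. Stokes' formula reads
$$d\nu+\nu d=\delta,\qquad \delta\alpha=\alpha|_{Y_+}-\alpha|_{Y_-},\tag{1}$$
and the same formula holds for any other interval. Cotangent bundles are oriented by $\prod d\xi_j\wedge dx_j$. The faces of their compactifications carry the boundary orientation.

### The calculi

A family $A$ of order zero from $E^+$ to $E^-$ has a principal symbol $a$ on $\mathbb SW$ and a boundary symbol $N$. It is *fully elliptic* if both are invertible.

**Scattering.** Here $N$ is a bundle map on $\overline W_Y$ extending $a|_Y$. Other orders reduce to zero by composition with an invertible family with positive scalar symbols.

In the other two cases, $N(s)$ for $s\in S$ is a *model operator* on the half-line $\mathbb R_+\ni r$. A model operator $X$ has a symbol $\hat X$ on an oriented circle $\Gamma$, and a regularized trace $\tau(X)$.

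**Transmission** (type zero). There are also bundles $F^\pm$ on $Y$; in the other calculi put $F^\pm=0$. Model operators act on $(L^2(\mathbb R_+)\otimes E)\oplus F$ and have the form
$$X=p(D_r)_++C.$$
The first term is the Wiener–Hopf operator of a smooth function $\hat X=p$ on $\Gamma=\mathbb R\cup\{\infty\}$. The term $C$ is a block operator with Schwartz kernels. Fedosov's trace is $\tau(X)=\operatorname{Tr}C$. For $X=N(s)$ we have $p=a(s,\cdot)$.

**Zero.** Model operators have order zero, are of b-type at $r=0$ and of scattering type at $r=\infty$, and have principal symbol independent of $r$. They act on half-densities. As in [AM] we use the large calculus, so kernels need only decay at a positive power rate at the side faces over $r=0$.

Such an $X$ is modelled on $p(D_r)$ at infinity and on $I(rD_r)$ at zero, and $p(\pm\infty)=I(\pm\infty)$. Thus $p$ and $I$ form one function $\hat X$ on the circle $\Gamma$ made of a meridian and a reversed fibre of $\overline L$. For the reduced normal operator $N(s)$ we have $p=a(s,\cdot)$, and the indicial family $I$ is a function on $\overline L$.

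Fix a positive scalar fully elliptic operator $Q$ of order one, and a defining function $\rho$ for both ends of $[0,\infty]$. The renormalized trace ${}^R\mathrm{Tr}\,X$ is the constant term at $z=\zeta=0$ of the meromorphic function
$$\operatorname{Tr}(P_{z,\zeta}X),\qquad P_{z,\zeta}=\tfrac12(\rho^zQ^{-\zeta}+Q^{-\zeta}\rho^z).$$
We put
$$\tau(X)={}^R\mathrm{Tr}\,X-{}^R\mathrm{Tr}(1)\operatorname{tr}\hat X(+\infty),$$
so that $\tau$ vanishes on endomorphisms of $E$, as Fedosov's trace does.

In both cases $\hat N$ is a function on a compact space $\Sigma\supset S\times\mathbb R$. This space is $\mathbb SW_Y$ with its poles identified (transmission) or joined by $\overline L$ (zero).

We use the following basic facts about the calculi [Me, BdM, G, Ma, L].

* **(C1)** Families of order zero are closed under products and adjoints, and $A\mapsto(a,N)$ respects both. Fully elliptic families are Fredholm. Inverses of smooth families of model operators are again such families, and $\tau$ commutes with differentiation in parameters.
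* **(C2)** A model operator is Fredholm exactly when its symbol is invertible on $\Gamma$.
* **(C3)** For scalar families, the functions $\hat N$ separate the points of $\Sigma$, and every kernel in $C_c^\infty(S\times(0,\infty)^2)$ occurs as an $N$. In the scattering case, every smooth function on $\overline W_Y$ occurs.

### The K-theory class

Call a family *interior* if $F^\pm=0$ and it is a bundle map plus an operator whose kernel is compactly supported in the interior.

The transmission calculus also contains the *elementary families* $\Lambda_G$, one for each subbundle $G\subset Y\times\mathbb C^k$. They are the order-zero form of the standard model problems of [BdM] and [SSS, §1.2].

To define them, put $\varphi=\psi(x)\chi(\xi/|\xi'|)$, where $\psi$ is a collar cutoff equal to $1$ near $Y$. The principal symbol of $\Lambda_G$ is $e^{-2\pi i\varphi}$ on $G$, and $1$ on $G^\perp$ and outside the collar. The operator $e^{-2\pi i\chi}(D_r)_+$ has index $-1$, so it can be completed to an invertible model operator $N_0:L^2\oplus\mathbb C\to L^2$. Take
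$$F^+=G,\qquad F^-=0,\qquad N=(N_0\otimes1_G)\oplus1_{G^\perp}.$$
These symbols involve $\xi'$ only through $|\xi'|$. Replacing this by $(|\xi'|^2+\mu^2)^{1/2}$ gives a parameter-elliptic family, which is invertible for large $\mu$ [G, Ch. 3]. Hence $\operatorname{Ind}\Lambda_G=0$.

*Equivalence* of fully elliptic families is generated by smooth homotopy, bundle isomorphism, and direct sum with identities and, in the transmission case, with $\Lambda_G$ and $\Lambda_G^*$. It preserves the index in $K(B)$.

The class $[A]\in K_c(W^\circ)$ of [BdM, MR2, AM1] is the symbol class of an equivalent interior family. We will prove that such a family exists and that the theorem holds for any choice of it.

### Forms and complexes

Put $\kappa=-1/(2\pi i)$. Choose any connections $\nabla^\pm$ on $E^\pm$ and $F^\pm$. Write $\omega_\pm=\kappa(\nabla^\pm)^2$ and $\operatorname{Ch}E=\operatorname{ch}E^+-\operatorname{ch}E^-$, and similarly for $F$.

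For an invertible $b$, matrix or operator valued, put
$$\theta=b^{-1}\nabla b,\qquad w=\kappa(\nabla^++t\theta)^2=(1-t)\omega_++t\,b^{-1}\omega_-b-\kappa t(1-t)\theta^2 .$$
For matrix valued $b$, the Chern–Simons form is
$$\widetilde{\operatorname{Ch}}\,b=\kappa\int_0^1\operatorname{tr}(\theta e^w)\,dt .$$
It is the integral over $t\in[0,1]$ of the Chern form of $\nabla^++t\theta$, regarded as a connection on the cylinder. So (1) gives $d\,\widetilde{\operatorname{Ch}}\,b=-\operatorname{Ch}E$.

For $b=N$, put $\tau_t(X)=(1-t)\tau(X)+t\,\tau(NXN^{-1})$ and
$$\eta=\kappa\int_0^1\tau_t\Big(\int_0^1e^{\sigma w}\,\theta\, e^{(1-\sigma)w}\,d\sigma\Big)dt.\tag{2}$$

In each calculus, a $k$-cochain of the complex $\mathcal C$ begins with $u\in\Omega^k(M)$ and $\alpha\in\Omega^{k-1}(\mathbb SW)$. The remaining components, the differential and the cochain $c(A)$ are as follows.

*Scattering.* Add $\gamma\in\Omega^{k-1}(\overline W_Y)$, agreeing with $\alpha$ on $\mathbb SW_Y$:
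$$D(u,\alpha,\gamma)=(du,\,-u-d\alpha,\,-u-d\gamma),$$
$$c(A)=(\operatorname{Ch}E,\ \widetilde{\operatorname{Ch}}\,a,\ \widetilde{\operatorname{Ch}}\,N).$$

*Zero.* Add $\gamma\in\Omega^{k-1}(\overline L)$, agreeing with $\alpha$ on $Y_\pm$, and $\beta\in\Omega^{k-3}(S)$:
$$D(u,\alpha,\gamma,\beta)=(du,\,-u-d\alpha,\,-u-d\gamma,\,-\nu\alpha+\nu\gamma-d\beta),$$
$$c(A)=(\operatorname{Ch}E,\ \widetilde{\operatorname{Ch}}\,a,\ \widetilde{\operatorname{Ch}}\,I,\ -\eta).$$

*Transmission.* Add $f\in\Omega^{k-2}(Y)$ and $\beta\in\Omega^{k-3}(S)$:
$$D(u,\alpha,f,\beta)=(du,\,-u-d\alpha,\,df+\delta\alpha,\,-\nu\alpha-f-d\beta),$$
$$c(A)=(\operatorname{Ch}E,\ \widetilde{\operatorname{Ch}}\,a,\ -\operatorname{Ch}F,\ -\eta).$$

By (1), $D^2=0$. Each complex contains the subcomplex $\mathcal C_0$ in which $u$ and $\alpha$ pull back to zero over $Y$ and the other components vanish. This is the mapping cone of $\Omega(M,Y)\to\Omega(\mathbb SW,\mathbb SW_Y)$. Since $\overline W$ retracts to $M$, it computes $H^*(\overline W,\partial\overline W)=H_c^*(W^\circ)$.

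**Theorem.** *Let $A$ be a fully elliptic family in one of the three calculi.*

*(a) The inclusion $\mathcal C_0\subset\mathcal C$ identifies $H^*(\mathcal C)$ with $H_c^*(W^\circ)$. The cochain $c(A)$ is closed and represents $\operatorname{ch}[A]$.*

*(b) Let $\operatorname{Td}$ be a Todd form of $T(M/B)\otimes\mathbb C$. In $H^{\rm even}(B)$,*
$$\operatorname{ch}\operatorname{Ind}A=\int_{\mathbb SW/B}\widetilde{\operatorname{Ch}}\,a\wedge\operatorname{Td}+
\begin{cases}\displaystyle\int_{\overline W_Y/B}\widetilde{\operatorname{Ch}}\,N\wedge\operatorname{Td}&\text{(scattering)},\\[3mm]
\displaystyle\int_{S/B}\eta\wedge\operatorname{Td}&\text{(zero, transmission)}.\end{cases}$$

### Comparison with the printed statement

We allow arbitrary connections. In the zero and transmission cases, [AM] arranges $\operatorname{Ch}E|_Y=0$ by choosing connections intertwined by $a|_{Y_+}$. Their $\operatorname{Ch}(E_\partial\oplus F)$ is then $\operatorname{Ch}F$. Also $\hat\theta(+\infty)=0$, so our normalization of ${}^R\mathrm{Tr}$ does not affect $\eta$. Signs depend on orientation conventions; reversing the orientation of $S$ gives their $-\int\eta\operatorname{Td}$.

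There are two corrections.

* The printed transmission differential has an entry $u\mapsto u|_Y$ of the wrong degree. We use $\delta\alpha$ in its place and drop their constraint $\delta\alpha=0$. With their connections both terms vanish on $c(A)$, so the cocycle equations are the same.
* [AM] writes $\theta e^w$ for the inner integral in (2). The two agree under a true trace, and also when the connections are flat over $Y$. In general (2) is the correct reading: it is the one for which the identity for $\partial_te^w$ in the proof of [AM, Lemma 3.4] holds. The appendix shows that (b) is false with the literal product.

## 3. The cochain is closed

A prime denotes $\partial_\xi$, and $\oint$ denotes integration over $\Gamma$.

**Lemma 1.** *For model operators $X$ and $Z$,*
$$\tau[X,Z]=-\kappa\oint\operatorname{tr}(\hat X'\hat Z)\,d\xi .$$

*Proof. Transmission.* If $\hat X=0$ or $\hat Z=0$, one factor is trace class and both sides vanish. By bilinearity and continuity, it remains to take
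$$X=v^j(D_r)_+,\qquad Z=v^l(D_r)_+,\qquad v=\frac{\xi+i}{\xi-i}.$$
These are powers of the unilateral shift $v(D_r)_+$ or of its adjoint. So $\operatorname{Tr}[X,Z]$ is $-j$ if $j+l=0$, and is $0$ otherwise. The right side is the same, because $v$ has winding number $-1$.

*Zero.* The normalizing term in $\tau$ vanishes on commutators. For large $\operatorname{Re}z$ and $\operatorname{Re}\zeta$, cyclicity gives
$$\operatorname{Tr}(P_{z,\zeta}[X,Z])=\operatorname{Tr}([P_{z,\zeta},X]Z).$$
Since $P_{z,\zeta}$ is scalar, the commutator on the right gains one order, and one power of $1/r$ at infinity. Its principal symbol is a Poisson bracket, which vanishes because the principal symbol of $X$ is locally constant.

Hence $[P_{z,\zeta},X]Z$ has order $-\zeta-2$, with weights $r^z$ at $0$ and $r^{-z-1}$ at $\infty$. It is trace class and holomorphic for $\operatorname{Re}z>0$, $\operatorname{Re}\zeta>-1$. We may therefore set $\zeta=0$, and $\tau[X,Z]$ is the constant term of
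$$z\operatorname{Tr}(\rho^zX_zZ),\qquad X_z=(X-\rho^{-z}X\rho^z)/z .$$

For small $z$, the family $X_z$ is holomorphic, has order $-2$ and vanishes to first order at $r=\infty$. So the kernel of $X_zZ$ on the diagonal is $k_z(r)\,dr/r$, with $k_z(r)$ jointly continuous in $z$ and $r\in[0,\infty]$. As $z\downarrow0$, the measure $z\rho^z\,dr/r$ tends to a unit mass at each end. Thus $\tau[X,Z]=k_0(0)+k_0(\infty)$.

Now $X_0=[\log\rho,X]$. Up to smooth terms, $\log\rho$ is $\log r$ at $0$ and $-\log r$ at $\infty$. Also
$$[\log r,I(rD_r)]=iI'(rD_r),\qquad[\log r,p(D_r)]=ir^{-1}p'(D_r)+O(r^{-2}).$$
Therefore $k_0(0)=\frac{i}{2\pi}\int\operatorname{tr}(\hat X'\hat Z)\,d\xi$ along $\overline L$, and $k_0(\infty)$ is minus the same expression along the meridian. Since $\kappa=i/2\pi$, this is the claim. ∎

**Lemma 2.** $\displaystyle d\eta=-\operatorname{Ch}F+\oint\widetilde{\operatorname{Ch}}\,\hat N$.

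*Proof.* Work on $[0,1]_t\times S$, in local frames of $E^\pm$ and $F^\pm$. Write $\nabla^++t\theta=d+\Theta$, and let $R$ be its curvature. Then $\kappa R=w+\kappa\,dt\wedge\theta$, so Duhamel's formula turns (2) into
$$\eta=\int_{[0,1]}\tau_t(e^{\kappa R}).$$

Put $\Phi=t\hat N^{-1}\hat N'$. Applied to $[N,XN^{-1}]$, Lemma 1 gives
$$\tau_t(X)=\tau(X)-\kappa\oint\operatorname{tr}(\Phi\hat X)\,d\xi.\tag{3}$$
The Bianchi identity $d\,e^{\kappa R}=-[\Theta,e^{\kappa R}]$ and Lemma 1 now give
$$d\,\tau_t(e^{\kappa R})=\kappa\oint\operatorname{tr}(m\,e^{\kappa\hat R})\,d\xi,\qquad m=\hat\Theta'-d\Phi-[\hat\Theta,\Phi].\tag{4}$$

On $[0,1]\times S\times\Gamma$, the finite-rank connection
$$\hat\nabla=\nabla^++t\hat N^{-1}\nabla\hat N=d+\hat\Theta+\Phi\,d\xi$$
has curvature $\hat R+d\xi\wedge m$. So the right side of (4) is $\oint\operatorname{ch}\hat\nabla$.

Integrate (4) over $t$, using (1). At $t=0$ and $t=1$, the form $\tau_t(e^{\kappa R})$ restricts to $\operatorname{ch}F^+$ and $\operatorname{ch}F^-$ respectively. The two fibre integrations anticommute, and $\int_{[0,1]}\operatorname{ch}\hat\nabla=\widetilde{\operatorname{Ch}}\,\hat N$. The lemma follows. ∎

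Consequently $Dc(A)=0$. The component on $S$ is Lemma 2. The other components follow from $d\,\widetilde{\operatorname{Ch}}\,b=-\operatorname{Ch}E$, the closedness of Chern forms and, in the transmission case, $a|_{Y_+}=a|_{Y_-}$.

## 4. The complexes

Define $\operatorname{Int}:\mathcal C\to\Omega(B)$ in the scattering case by
$$\int_{\mathbb SW/B}\alpha\operatorname{Td}+\int_{\overline W_Y/B}\gamma\operatorname{Td},$$
and in the other two cases by
$$\int_{\mathbb SW/B}\alpha\operatorname{Td}-\int_{S/B}\beta\operatorname{Td}.$$
The right side of (b) is $\operatorname{Int}c(A)$.

**Lemma 3.** *The inclusion $\mathcal C_0\subset\mathcal C$ induces an isomorphism in cohomology, and $\operatorname{Int}$ sends coboundaries to exact forms.*

*Proof.* The quotient $\mathcal C/\mathcal C_0$ is given by the same formulae as $\mathcal C$, with $u$ on $Y$ and $\alpha$ on $\mathbb SW_Y$. We show that it is acyclic.

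*Scattering.* Here $\gamma$ determines $\alpha$. The quotient is the cone of $\Omega(Y)\to\Omega(\overline W_Y)$, which is acyclic by the Poincaré lemma.

*Transmission.* Let $(u,\alpha,f,\beta)$ be closed. After adding $D(\alpha|_{Y_-},0,0,0)$, we have $u=0$, $d\alpha=0$ and $\alpha|_{Y_-}=0$. By the Poincaré lemma near the poles, adding a further coboundary makes $\alpha$ zero near $Y_-$ and a pull-back from $Y$ near $Y_+$. On $S\times\mathbb R$ put
$$\lambda=h\alpha+d(\chi\beta),\qquad h\alpha=\int_{-\infty}^{\xi}\iota_{\partial_\xi}\alpha .$$
This form vanishes near $Y_-$ and equals $\nu\alpha+d\beta=-f$ near $Y_+$. It is therefore smooth on $\mathbb SW_Y$. Since $d\lambda=\alpha$, $\delta\lambda=-f$ and $\nu\lambda=\beta$, we get
$$D(0,-\lambda,0,0)=(0,\alpha,f,\beta).$$

*Zero.* By (1), setting $f=-\nu\gamma$ defines a chain map to the transmission complex. It is onto: take
$$\gamma=(1-\chi)\alpha|_{Y_-}+\chi\,\alpha|_{Y_+}-d\chi\wedge f.$$
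Its kernel consists of the $\gamma$ with $\gamma|_{Y_\pm}=0$ and $\nu\gamma=0$, and $h$ contracts this complex. So this case follows from the previous one.

For the last assertion, forms pulled back from $M$ or $Y$ have zero fibre integral. Modulo exact forms, $\operatorname{Int}\circ D$ therefore consists of the Stokes boundary terms and the term $\int_{S/B}\nu\alpha\operatorname{Td}$, when present. In the scattering case the two boundary terms cancel at the corner. In the other cases the boundary orientation of $\mathbb SW_Y$ is $d\xi$ followed by that of $S$, so what remains is
$$-\int_{\mathbb SW_Y/B}\alpha\operatorname{Td}+\int_{S/B}\nu\alpha\operatorname{Td}=0.\qquad∎$$

## 5. Deformation to the interior

Let $\mathfrak K$ denote the compact operators on $L^2(\mathbb R_+)$, and put
$$\mathfrak T_0=\{p(D_r)_++C:\ p\in C_0(\mathbb R),\ C\in\mathfrak K\}.$$
This is the ideal of the Toeplitz algebra whose symbols vanish at one point. Bott periodicity, in Cuntz's form [C], says that $K_*(\mathfrak C\otimes\mathfrak T_0)=0$ for every C\*-algebra $\mathfrak C$.

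**Lemma 4.** *Every fully elliptic family is equivalent to an interior one.*

*Proof.* Let $\mathfrak B$ be the norm closure of the boundary symbols of scalar families with $F^\pm=0$. Let $\mathfrak B_0$ be the ideal of elements whose symbol vanishes on $Y_+$.

*Step 1: $K_1(\mathfrak B_0)=0$.* In the scattering case $\mathfrak B_0=C_0(\overline W_Y\setminus Y_+)$, which is contractible.

In the other two cases, apply (C2) to $X^*X-\mu$ for real $\mu$. It shows that the norm of $X$ modulo $\mathfrak K$ is $\sup|\hat X|$. With (C3) and the Stone–Weierstrass theorem, this gives an exact sequence
$$0\to C(S)\otimes\mathfrak K\to\mathfrak B\to C(\Sigma)\to0 .$$

Let $\mathfrak J\subset\mathfrak B_0$ be the preimage of $C_0(S\times\mathbb R)$. If $N\in\mathfrak J$ has symbol $p$, then $N(s)-p(s,D_r)_+$ is compact. This is clear in the transmission case. In the zero case, first let $q(\xi)$ be Schwartz. Cutting $q(D_r)_+$ off near $r=0$ changes it by a compact operator, and gives a model operator with symbol $q$ on the meridian and $0$ on $\overline L$. Now approximate $p(s,\cdot)$ by such $q$ and use the norm formula.

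Thus in both cases
$$\mathfrak J=C(S)\otimes\mathfrak T_0,$$
and so $K_*(\mathfrak J)=0$. The quotient $\mathfrak B_0/\mathfrak J$ is either $0$ or the contractible algebra $C_0(\overline L\setminus Y_+)$. Exactness gives $K_1(\mathfrak B_0)=0$.

*Step 2: removing $F^\pm$.* For composable families, the usual rotation shows that $A_1\oplus A_2$ is equivalent to $A_2A_1$. Embed $F^\pm$ in $Y\times\mathbb C^k$. Then $A$ is equivalent to
$$(1_{E^-}\oplus\Lambda_{F^-})\,(A\oplus1_{\mathbb C^k})\,(1_{E^+}\oplus\Lambda_{F^+}^*),$$
which has no boundary bundles. After adding an identity, we may also assume that $E^+$ is trivial.

*Step 3: the homotopy.* Let $a_+=a|_{Y_+}$, a bundle isomorphism over $Y$. Then $N^{-1}a_+$ is an invertible matrix over $\mathfrak B$, equal to $1$ modulo $\mathfrak B_0$. By Step 1, after adding an identity it is a product $e^{n_1}\cdots e^{n_l}$ of exponentials of matrices over $\mathfrak B$.

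The C\*-closure of the joint symbols $(a,N)$ maps onto $\mathfrak B$. Lift each $n_j$ to a matrix $\tilde n_j$ over this closure. Then
$$(a,N)\,e^{t\tilde n_1}\cdots e^{t\tilde n_l},\qquad 0\le t\le1,$$
is a path of invertibles ending at a pair $(a_1,a_+)$. The boundary symbol determines the principal symbol over $Y$, so $a_1=a_+$ there. The endpoint is therefore a norm limit of joint symbols of interior families.

Invertibility is an open condition. So we can replace the path by a polygon of invertibles whose vertices are joint symbols of actual families, the first being $A$ and the last interior. The segments joining these families are smooth fully elliptic homotopies. ∎

## 6. Proof of the theorem

We have shown that $c(A)$ is closed and that $H^*(\mathcal C)=H^*_c(W^\circ)$.

**The class of $c(A)$ is invariant under equivalence.** A homotopy of families and connections is a family over $[0,1]\times B$. Its cochain is closed by Section 3, whose argument is local in the base. Let $H$ be integration over $[0,1]$, with a minus sign on the components $\alpha,\beta,\gamma$. By (1), $DH+HD$ is the difference of the restrictions to the two ends. So the class is homotopy invariant and independent of the connections.

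The cochain is additive under direct sums, is unchanged by bundle isomorphisms, and vanishes for identities.

For $\Lambda_G$, use the same connection on $E^+$ and $E^-$, pulled back from $Y$ on the collar and preserving $G$ and $G^\perp$. Give $F^+=G$ the induced connection. Then $\nabla N=0$, so $\eta=0$ and
$$c(\Lambda_G)=(0,\ d\varphi\wedge\operatorname{ch}G,\ -\operatorname{ch}G,\ 0)=D(0,\,-\varphi\operatorname{ch}G,\,0,\,0).$$
In the same way $c(\Lambda_G^*)=-c(\Lambda_G)$. This proves the invariance.

**Interior families.** By Lemmas 3 and 4, it now suffices to prove the theorem when $A$ is interior. Choose connections intertwined by $a$ near $Y$. Then $c(A)=(\operatorname{Ch}E,\widetilde{\operatorname{Ch}}\,a)$ lies in $\mathcal C_0$.

Let $t$ be a radial function on $W$, equal to $0$ near the zero section and to $1$ near infinity. The class $\operatorname{ch}[A]$ is represented by the compactly supported form
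$$\operatorname{ch}(\nabla^++t\,a^{-1}\nabla a)-\operatorname{ch}\nabla^-=\operatorname{Ch}E+d\,\mathrm{CS}.$$
Here the Chern–Simons form $\mathrm{CS}$ vanishes near $W_Y$ and equals $\widetilde{\operatorname{Ch}}\,a$ near infinity. This says exactly that $c(A)$ represents $\operatorname{ch}[A]$ in the mapping cone $\mathcal C_0$, which proves (a).

By Stokes' theorem, the same identity gives
$$\operatorname{Int}c(A)=\int_{W^\circ/B}\operatorname{ch}[A]\operatorname{Td}\qquad\text{in }H^*(B).$$
Identify $E^+$ with $E^-$ near $Y$ using $a$, and extend $A$ by the identity to the fibrewise double of $M$. This does not change the index. The Atiyah–Singer families theorem [AS] states that the last integral is $\operatorname{ch}\operatorname{Ind}A$; our orientation absorbs its factor $(-1)^n$. This proves (b). ∎

## Appendix. The ordering in (2) is necessary

This appendix is not used in the proof. Let $\eta_0$ be the form (2) with $\theta e^w$ in place of the inner integral. We show that (b) fails for $\eta_0$, in both the zero and the transmission calculus.

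Let $B=T^4$ and let $M$ be the product of $B$ with a disc. Then $Y=T^5$, $\operatorname{Td}=1$, and $S$ consists of two copies of $Y$. Choose a one-form $\lambda$ on $Y$ with $\int_Y\lambda(d\lambda)^2\neq0$. For example, take $\lambda=\sum_{j=1}^3f_j(y_4,y_5)\,dy_j$, where $f$ embeds $T^2$ in $\mathbb R^3$. Let $E^\pm=\mathbb C^2$ and $F^\pm=0$, with connection $d+\lambda J$ near $Y$, where $J=\operatorname{diag}(1,-1)$.

Let $g:\mathbb R\to SU(2)$ be smooth and equal to $1$ outside a compact set. On one copy of $Y$ take $N=1$. On the other take a constant invertible $N$ with symbol $g$, and with $I=1$ in the zero case. Since $g$ is null-homotopic, such an $N$ exists and the principal symbol extends invertibly over $M$.

Put $V=N^{-1}JN-J$ and $J_t=J+tV$. Then $\theta=\lambda V$ and $w=\kappa\,d\lambda\,J_t$. The square $J_t^2=1-t(1-t)V^2$ commutes with $V$, so in degree five
$$\eta_0-\eta=\frac{\kappa^3}{6}\,\lambda(d\lambda)^2\int_0^1\tau_t[VJ_t,J_t]\,dt .$$
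We have $\hat J_t'+t[g^{-1}g',\hat J_t]=-t(1-t)[g^{-1}g',\hat V]$. Lemma 1 and (3) therefore give
$$\tau_t[VJ_t,J_t]=-\kappa\,t(1-t)\oint\operatorname{tr}\big(g^{-1}dg\;\hat V[\hat V,J]\big).$$

If $v$ is the upper left entry of $g$, multiplying the $2\times2$ matrices shows that the integrand is
$$8(1-|v|^2)(\bar v\,dv-v\,d\bar v).$$
Let $g$ travel from $1$ to a point with $|v|^2=\frac12$, turn $v$ once around that circle, and return along the initial path. The integral is then $8\pi i$.

Hence $\int_S(\eta_0-\eta)\ne0$. Since (b) holds for $\eta$, it fails for $\eta_0$ in $H^4(B)$.
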